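\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{problem}[thm]{Problem}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{Central loops and obstructions to extending group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann and Nariman found a cohomological obstruction to extending group actions from the boundary of a $3$-manifold, when that boundary is a torus and the manifold is not a solid torus. We give a short proof of their theorem, for diffeomorphisms and homeomorphisms at once. It rests on one intersection number, computed in the covering space associated with the center of the fundamental group.
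\end{abstract}

\maketitle

\section{Introduction}

This note is about the ways in which homeomorphisms of a $3$-manifold can move its boundary. The subject goes back to a question of Ghys.

\begin{quest}[\cite{Ghys}]
For which compact manifolds $M$ does the restriction map $r\colon \Diff_0(M)\to\Diff_0(\partial M)$ split as a homomorphism of abstract groups?
\end{quest}

The subscript $0$ indicates the path component of the identity. More generally, an action $\rho\colon\Gamma\to\Diff_0(\partial M)$ of a discrete group is said to \emph{extend} if it factors through $r$, and likewise for homeomorphisms. On the cohomology of classifying spaces, $\rho^*$ must then vanish on the kernel of $r^*$. That kernel is therefore a source of obstructions. Our purpose is to give a short proof of the following theorem.

\begin{thm}[Mann--Nariman {\cite[Theorem 1.2]{MN}}]\label{main}
Let $M$ be a compact, connected, orientable $3$-manifold whose boundary $T$ is a torus. Unless $M$ is diffeomorphic to $D^2\times S^1$, neither of the maps
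\begin{align*}
r^*&\colon H^2(\B\Diff_0(T);\bQ)\to H^2(\B\Diff_0(M);\bQ),\\
r^*&\colon H^2(\B\Homeo_0(T);\bQ)\to H^2(\B\Homeo_0(M);\bQ)
\end{align*}
is injective.
\end{thm}

Compactness and connectedness are implicit in \cite{MN}. They are needed, as $T^2\times[0,\infty)$ and $(D^2\times S^1)\sqcup S^3$ show.

The original proof divides into two cases. For irreducible $M$ it uses Waldhausen's theorem on $3$-manifold groups with center \cite{Waldhausen} and Hatcher's work on diffeomorphism groups of Haken manifolds. For reducible $M$ it uses a semisimplicial space of sphere systems, slide diffeomorphisms and a spectral sequence. The statement for homeomorphisms is then deduced from the Smale conjecture. Boyd, Bregman and Steinebrunner \cite{BBS} have since constructed a splitting map which compares $\B\Diff^+(M)$ with the classifying spaces for the prime factors, compatibly with restriction to the boundary. Their construction also rests on the contractibility of a space of sphere systems.

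The proof given here needs no information about the homotopy type of any diffeomorphism group, and it does not separate the reducible case from the irreducible one. If $r^*$ is injective, then a finite index subgroup of $\pi_1(T)$ maps into the center of $\pi_1(M)$. An intersection number in one covering space shows that $\pi_1(M)$ is then abelian. The loop theorem and the Poincar\'e conjecture identify $M$ as a solid torus. The Poincar\'e conjecture is only a convenience: Section \ref{sec:dynamical} replaces it with a paragraph of classical topology.

Several ingredients have earlier sources. That the trace of a loop of self-maps is central is due to Gottlieb \cite{Gottlieb}. The center and the loop theorem already appear in the irreducible case of Mann and Nariman \cite[Proposition 2.2]{MN}, and Banks \cite{Banks} uses centers to study point-pushing in $3$-manifolds. Our key step, Proposition \ref{prop:abelian}, could also be extracted from the prime decomposition, Waldhausen's theorem and the structure of Seifert fibered spaces; see \cite{Friedl} for the general theory of centralizers. What we add is a direct proof of it from the classical ``half lives, half dies'' principle, and the observation that this suffices for all of Theorem \ref{main}.

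The argument also gives the following statement, whose last sentence appears in \cite{MN}. We identify $T$ with $\bR^2/\bZ^2$.

\begin{cor}\label{cor:finite}
Let $M$ be as in Theorem \ref{main}, and not a solid torus. For each $n\geq2$ there is a translation of $T$ of order $n$ which is not the restriction of any $f\in\Homeo_0(M)$ with $f^n=\id$. In particular, the translation action of the discrete group $S^1\times S^1$ does not extend to $\Homeo_0(M)$.
\end{cor}

\paragraph{Further questions}
Our method concerns homeomorphisms of $M$ that are isotopic to the identity. For extensions without this restriction, see \cite{MN2}. The reduction in Section \ref{sec:classes} works in every dimension, which suggests the following.

\begin{problem}
For $d\geq3$, describe the compact $(d+1)$-manifolds $W$ with boundary $T^d$ for which the orbits of a boundary point under loops in $\Homeo_0(W)$ form a finite index subgroup of $\pi_1(T^d)$.
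\end{problem}

\section{Obstruction classes and traces of loops}\label{sec:classes}

From now on $M$ is a compact, connected, oriented, smooth $3$-manifold with boundary $T=\bR^2/\bZ^2$, and $G$ stands for either $\Diff_0$ or $\Homeo_0$. Fundamental groups of $T$ and $M$ are based at a point $x\in T$. We write $i\colon\pi_1(T)\to\pi_1(M)$ for the map induced by inclusion, and $Z$ for the center of $\pi_1(M)$.

Loops $(h_t)$ in $G(T)$ or $G(M)$ are based at the identity. The \emph{trace} of such a loop is the loop $t\mapsto h_t(x)$, which lies in $T$. This defines a homomorphism
\[
\tr\colon\pi_1(G(T))\to\pi_1(T)=\bZ^2,
\]
which is onto because $G(T)$ contains the translations. Let
\[
L=\tr\bigl(r_*\pi_1(G(M))\bigr)\subset\pi_1(T)
\]
be the group of traces of loops in $G(M)$.

\begin{lem}\label{lem:class}
If $L$ has infinite index in $\pi_1(T)$, then
\[
r^*\colon H^2(\B G(T);\bQ)\to H^2(\B G(M);\bQ)
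\]
is not injective.
\end{lem}

\begin{proof}
For a path connected topological group $K$, the space $\B K$ is simply connected and $\pi_2(\B K)=\pi_1(K)$. The Hurewicz and universal coefficient theorems give a natural isomorphism $H^2(\B K;\bQ)\cong\Hom(\pi_1(K),\bQ)$. Since $L$ has infinite index in $\bZ^2$, some surjection $\lambda\colon\bZ^2\to\bZ$ vanishes on $L$. The class $\lambda\circ\tr$ is nonzero because $\tr$ is onto, and its image under $r^*$ is $\lambda\circ\tr\circ r_*=0$.
\end{proof}

\begin{lem}[Gottlieb \cite{Gottlieb}]\label{lem:central}
We have $i(L)\subset Z$.
\end{lem}

\begin{proof}
Let $(h_t)$ be a loop in $G(M)$ and let $\gamma$ be a loop in $M$ based at $x$. Then $(s,t)\mapsto h_t(\gamma(s))$ is a map from a torus to $M$. It restricts to $\gamma$ on one coordinate circle and to the trace on the other, so these two loops commute in $\pi_1(M)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

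By Lemma \ref{lem:class}, it remains to show that $M$ is a solid torus when $L$ has finite index. We do this by passing to the cover corresponding to $Z$. Deck transformations act trivially on its first homology, and this will force its boundary to be connected.

\subsection{The cover associated with the center}
We first recall two standard consequences of duality.

\begin{lem}[Half lives, half dies]\label{lem:half}
Let $W$ be an oriented $3$-manifold, not necessarily compact, and let $j\colon H_1(\partial W;\bQ)\to H_1(W;\bQ)$ be induced by inclusion.
\begin{enumerate}
\item Any two classes in $\ker j$ have intersection number zero in $\partial W$.
\item If $W$ is compact and $\partial W$ is a torus, then $\ker j\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c\in H_2(W,\partial W;\bQ)$ and $b\in H_1(\partial W;\bQ)$, intersection numbers in $\partial W$ and in $W$ are related by $\partial c\cdot b=\pm\, c\cdot j(b)$. Since $\ker j$ is the image of $\partial$, this gives (1). For (2), suppose that $j$ is injective. Then $\partial=0$, so $c\cdot j(b)=0$ for all $b$ and $c$. Lefschetz duality gives $j=0$, which is absurd.
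\end{proof}

\begin{prop}\label{prop:abelian}
If $i^{-1}(Z)$ has finite index in $\pi_1(T)$, then $\pi_1(M)$ is abelian.
\end{prop}

\begin{proof}
Let $M'\to M$ be the regular cover with fundamental group $Z$, oriented by pulling back the orientation of $M$. Deck transformations preserve this orientation. They act trivially on $H_1(M';\bZ)=Z$, since this action is induced by conjugation in $\pi_1(M)$. The component $T'$ of $\partial M'$ through the base point is the cover of $T$ corresponding to $i^{-1}(Z)$. By hypothesis this is a finite cover, so $T'$ is a torus. Choose $a,b\in H_1(T';\bZ)$ with $a\cdot b=1$.

Suppose that some deck transformation $g$ carries $T'$ to a different component of $\partial M'$. The classes $a-ga$ and $b-gb$ in $H_1(\partial M';\bZ)$ both vanish in $H_1(M';\bZ)$. But $T'$ and $gT'$ are disjoint and $g$ preserves the boundary orientation, so
\[
(a-ga)\cdot(b-gb)=a\cdot b+ga\cdot gb=2.
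\]
This contradicts Lemma \ref{lem:half}(1).

Hence $T'$ contains the whole fiber over $x$. In other words, $\pi_1(T)$ acts transitively on $\pi_1(M)/Z$, so $\pi_1(M)=Z\cdot i(\pi_1(T))$. A group generated by its center and an abelian subgroup is abelian.
\end{proof}

\subsection{Recognizing the solid torus}
We use the loop theorem of Papakyriakopoulos \cite[Chapter 4]{Hempel} in this form: if $i$ is not injective, then some essential simple closed curve in $T$ bounds a properly embedded disk in $M$.

\begin{lem}\label{lem:sum}
If $\pi_1(M)$ is abelian, then $M\cong(D^2\times S^1)\# N$ with $N$ closed and simply connected.
\end{lem}

\begin{proof}
Here $\pi_1(M)=H_1(M;\bZ)$, so $i$ is not injective, by Lemma \ref{lem:half}(2). Let $D$ be a disk given by the loop theorem. A regular neighborhood of $T\cup D$ is a solid torus with an open ball removed, so $M\cong(D^2\times S^1)\#N$ with $N$ closed. The free product $\pi_1(M)=\bZ*\pi_1(N)$ is abelian only if $\pi_1(N)$ is trivial.
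\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $r^*$ is injective. Then $L$ has finite index in $\pi_1(T)$ by Lemma \ref{lem:class}, and so does $i^{-1}(Z)$ by Lemma \ref{lem:central}. Proposition \ref{prop:abelian} and Lemma \ref{lem:sum} give $M\cong(D^2\times S^1)\#N$ with $N$ closed and simply connected. By Perelman's solution of the Poincar\'e conjecture \cite{MorganTian}, such an $N$ is diffeomorphic to $S^3$. Thus $M\cong D^2\times S^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Take $G=\Homeo_0$. We have just seen that $L$ has infinite index when $M$ is not a solid torus. Choose a surjection $\lambda\colon\bZ^2\to\bZ$ vanishing on $L$, and $v\in\bZ^2$ with $\lambda(v)=1$. Translation by $v/n$ has order $n$. Suppose that it is the restriction of some $f\in\Homeo_0(M)$ with $f^n=\id$, and let $(f_t)$ be a path from $\id$ to $f$. The isotopy $f_t|_T$ lifts to an isotopy of $\bR^2$ from the identity to the translation by $v/n+w$, for some $w\in\bZ^2$. So the loop $(f_t^n)$ has trace $v+nw\in L$. This is impossible, since $\lambda(v+nw)\equiv1\pmod n$.
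\end{proof}

\section{A dynamical substitute for the Poincar\'e conjecture}\label{sec:dynamical}

The proof of Theorem \ref{main} is complete. This optional section shows that it does not depend on Perelman's work. The idea is that a loop of homeomorphisms which turns the solid torus along its core would carry copies of $N$ across a fixed disk. We detect this by cutting off an isotopy in an infinite cyclic cover, a familiar device from the study of fibrations over the circle (compare \cite{Siebenmann}). Two classical facts are needed.

\begin{itemize}
\item \emph{Isotopy extension} \cite[Corollary 1.2]{EK}. Let $C$ be a compact subset of a manifold $W$ and let $U$ be an open neighborhood of $C$. Let $u_t\colon U\to W$ be an isotopy of embeddings, starting at the inclusion, with $u_t^{-1}(\partial W)=U\cap\partial W$. Then some homeomorphism of $W$ agrees with $u_1$ on $C$.
\item \emph{Prime decomposition} \cite{Milnor}. A closed, connected, oriented $3$-manifold $N$ has a well defined finite number $p(N)$ of prime summands other than $S^3$. This number is additive under connected sum and vanishes only for $S^3$. It is a topological invariant, since homeomorphic $3$-manifolds are diffeomorphic \cite{Moise,Munkres}.
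\end{itemize}

\begin{prop}\label{prop:flux}
Let $M=(D^2\times S^1)\#N$ with $N$ closed. If the trace of some loop in $\Homeo_0(M)$ winds a nonzero number of times around the $S^1$ factor, then $N\cong S^3$.
\end{prop}

\begin{proof}
Form the connected sum away from a meridian disk $D$. Let $\widetilde M$ be the infinite cyclic cover dual to $D$, with deck group generated by $\tau$, and let $D_k=\tau^kD_0$ be the lifts of $D$. For $l<k$, the complement of $D_l\cup D_k$ has exactly one relatively compact component. Its closure $W_{l,k}$ is the connected sum of a ball with $k-l$ copies of $N$.

The given loop lifts to an isotopy $(\tilde h_t)$ of $\widetilde M$ from the identity to $\tau^n$, where $n\neq0$. Let $V$ be a relatively compact open neighborhood of $D_0$. For large $k>|n|$, the set $\tau^kV$ is disjoint from every $\tilde h_t(V)$. Apply isotopy extension, with $C=D_0\cup D_k$, to the isotopy which is $\tilde h_t$ on $V$ and the inclusion on $\tau^kV$. We obtain a homeomorphism of $\widetilde M$ taking $D_0\cup D_k$ to $D_n\cup D_k$, and hence $W_{0,k}$ to $W_{n,k}$. Capping off the boundary spheres gives $k\,p(N)=(k-n)\,p(N)$. Therefore $p(N)=0$.
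\end{proof}

In the proof of Theorem \ref{main}, the group $L$ has finite index in $\pi_1(T)$, so it contains a nonzero multiple of the longitude of $D^2\times S^1$. For either choice of $G$, Proposition \ref{prop:flux} thus gives $N\cong S^3$ without the Poincar\'e conjecture.

\end{document}
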